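\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,amsmath,amsfonts}
\usepackage{times}
\usepackage{hyperref}
\usepackage[paper=a4paper, margin=2.5cm]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\Id}{\mathrm{I}_d}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cp}{\mathrm{C_p}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\deficit}{\delta_{EPI,\lambda}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Stability of the Shannon--Stam inequality\\ via Bessel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the stability estimate of Eldan and Mikulincer for the
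Shannon--Stam inequality. Let $X,Y\in\RR^d$ be independent centered vectors of
finite entropy, whose covariance matrices add up to $2\Id$ and whose Poincar\'e
constants are at most $P$. We show that the deficit in the inequality is at least
$$
\frac{\lambda(1-\lambda)}{4P+1}\left(\D(X\|G)+\D(Y\|G)\right),
$$
where $\D(\cdot\,\|G)$ is the entropy relative to the standard Gaussian. For
log-concave vectors this implies their theorem with a better constant, but
log-concavity is not needed. The proof applies the inequalities of Bessel,
Poincar\'e and Cauchy--Schwarz to the residual in Blachman's proof of the
Shannon--Stam inequality.
\end{abstract}

\section{Introduction}

Let $X$ be a random vector in $\RR^d$ with density $f$ and finite second moment,
and let $G$ be a standard Gaussian vector. The differential entropy of $X$ and
its entropy relative to $G$ are
$$
\mathrm{h}(X)=-\int_{\RR^d}f\ln f\,dx,\qquad
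\D(X\|G)=-\mathrm{h}(X)+\frac12\EE\norm{X}^2+\frac d2\ln(2\pi).
$$
For independent centered vectors $X,Y$ of finite entropy and $\lambda\in(0,1)$,
the Shannon--Stam inequality \cite{Shannon,Stam} says that the deficit
\begin{align*}
\deficit(X,Y)
&:=\lambda\D(X\|G)+(1-\lambda)\D(Y\|G)
   -\D\big(\sqrt\lambda X+\sqrt{1-\lambda}\,Y\,\big\|\,G\big)\\
&\phantom{:}=\mathrm{h}\big(\sqrt\lambda X+\sqrt{1-\lambda}\,Y\big)
   -\lambda\mathrm{h}(X)-(1-\lambda)\mathrm{h}(Y)
\end{align*}
is non-negative. It vanishes only for Gaussians with a common covariance matrix.
The deficit does not change when the same invertible linear map is applied to
both vectors, so we may normalize them by
\begin{equation}\label{eq:normalization}
\Cov(X)+\Cov(Y)=2\Id .
\end{equation}
The stability question is then: \emph{does the deficit control $\D(X\|G)$ and
$\D(Y\|G)$?} Courtade, Fathi and Pananjady \cite{CFP} showed, using Gaussian
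mixtures, that in general it does not. A natural way to exclude such examples is
to assume a spectral gap. The Poincar\'e constant $\Cp(X)$ is the least $C$ for
which
$$
\Var(\psi(X))\le C\,\EE\norm{\nabla\psi(X)}^2
$$
holds for all smooth, compactly supported $\psi$. By truncation and
mollification, the inequality then holds for every $C^1$ function with
$\psi(X)\in L^2$. Linear functions give $\Cov(X)\preceq\Cp(X)\Id$.

The main theorem of Eldan and Mikulincer \cite[Theorem 3]{EM} answers the
question for log-concave vectors, with a constant that depends on the Poincar\'e
constants and on the smallest eigenvalues of the covariance matrices. Their proof
uses the F\"ollmer process. It requires an almost sure upper bound on an
associated matrix process, a lower bound on the mean of that process, and a
truncation in time. Our aim is to give an elementary proof.

\subsection*{Our Contribution}

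We prove the following estimate, which makes no convexity assumption. As usual, a
centered vector is called isotropic if its covariance matrix is $\Id$.

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be independent centered random vectors in $\RR^d$ of finite
entropy which satisfy \eqref{eq:normalization}, and suppose that
$\Cp(X),\Cp(Y)\le P<\infty$. Then for every $\lambda\in(0,1)$,
$$
\deficit(X,Y)\ge\frac{\lambda(1-\lambda)}{4P+1}\left(\D(X\|G)+\D(Y\|G)\right).
$$
If $X$ and $Y$ are isotropic, then $4P+1$ may be replaced by $2P$.
\end{theorem}

The theorem of Eldan and Mikulincer follows, with numerical constant $\frac19$.
It is the inequality between the outer terms in the next statement.

\begin{corollary}\label{cor:EM}
Let $X$ and $Y$ be independent centered log-concave vectors which satisfy
\eqref{eq:normalization}. Let $\sigma_X^2,\sigma_Y^2>0$ be the smallest
eigenvalues of their covariance matrices, and set
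$\Cp=\max\big(\Cp(X)/\sigma_X^2,\ \Cp(Y)/\sigma_Y^2\big)$. Then for every
$\lambda\in(0,1)$,
\begin{align*}
\deficit(X,Y)
&\ge\frac{\lambda(1-\lambda)}{9\,\Cp}\left(\D(X\|G)+\D(Y\|G)\right)\\
&\ge\frac{\lambda(1-\lambda)}{9}
\left(\frac{\min(\sigma_X^2,\sigma_Y^2)}{\Cp}\right)^3
\left(\D(X\|G)+\D(Y\|G)\right).
\end{align*}
\end{corollary}

\begin{remark}
The possibility of replacing $\Cp^3$ by $\Cp^2$ is raised in \cite{EM}.
Corollary \ref{cor:EM} shows that the first power suffices. The isotropic case of
Theorem \ref{thm:main} also contains \cite[Theorem 6]{EM}, without its
assumptions of log-concavity and small entropy.
\end{remark}

Let us compare with the other work on this question. For identically distributed
isotropic summands and $\lambda=\frac12$, such estimates are called entropy
jumps. In dimension one they were proved under a spectral gap by Ball, Barthe and
Naor \cite{BBN} and by Johnson and Barron \cite{JB}. Ball and Nguyen \cite{BN}
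treated log-concave vectors in any dimension. Bizeul \cite{Bizeul} simplified
their argument and extended it to any two isotropic log-concave vectors,
obtaining the isotropic case of Theorem \ref{thm:main} for such vectors, with
$4P$ in place of $2P$. His is the shortest earlier proof that we know, but it is
stated only for equal covariances and so does not give Corollary \ref{cor:EM}.
The proofs in \cite{BN,Bizeul} differentiate the entropy twice along the
Ornstein--Uhlenbeck flow. They rest on a matrix inequality for the Hessian of a
marginal, and they use log-concavity, through Pr\'ekopa's theorem, to square that
inequality. None of these steps is needed here.

Our argument is closest to the projection method of Johnson and Barron \cite{JB},
who condition on one summand, correlate with the score of the other, and apply
the Poincar\'e inequality. Deng, Wang and Xu \cite{DWX} recently carried this
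method to $\RR^d$. For two identically distributed isotropic summands they obtain
the entropy jump $\D(X\|G)/(2dP+1)$, where the factor $d$ comes from a
Cauchy--Schwarz step involving the trace of the Fisher information matrix. We use
Bessel's inequality at this step, which keeps the whole matrix as a weight. The
new observation is that this weight can be carried through the Poincar\'e
inequality, because the vector field in question has a symmetric Jacobian. We are
not aware of an earlier dimension-free estimate that assumes only a spectral gap.

Our last result concerns $1$-uniformly log-concave vectors, those with a density
$e^{-\norm{x}^2/2}$ times a log-concave function.

\begin{corollary}\label{cor:uniform}
Let $X$ and $Y$ be independent, centered and $1$-uniformly log-concave, and let
$\sigma_X^2,\sigma_Y^2$ be the smallest eigenvalues of their covariance matrices.
Let $G_\Sigma$ be a centered Gaussian with covariance
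$\Sigma=\frac12(\Cov(X)+\Cov(Y))$. Then for every $\lambda\in(0,1)$,
$$
\deficit(X,Y)\ge\frac{\lambda(1-\lambda)}{10}\,(\sigma_X^2+\sigma_Y^2)
\left(\D(X\|G_\Sigma)+\D(Y\|G_\Sigma)\right).
$$
\end{corollary}

This has the form of \cite[Theorem 1]{EM}, with both Gaussians there equal to
$G_\Sigma$. The dependence on $\sigma_X,\sigma_Y$ is quadratic rather than
quartic, while the numerical constant is $\frac1{10}$ rather than $\frac12$.

\section{Bounding the deficit via score functions}\label{sec:scores}

The plan is to write the deficit as the time integral of the mean square of a
residual $R$, and to bound this mean square from below at each fixed time. This
section recalls the first step, which is classical, and then proves the main
lemma. Throughout, $a=\sqrt\lambda$ and $b=\sqrt{1-\lambda}$. The norm of a matrix
is its Hilbert--Schmidt norm, and $(\nabla\varphi)_{ij}=\partial_j\varphi_i$ is
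the Jacobian of a vector field $\varphi$.

\medskip\noindent
\textbf{The score.} We call $U$ \emph{smoothed} if it has the law of $V+sG$,
where $s>0$ and $V$ is independent of $G$ and has a finite second moment. Such a
vector has a smooth positive density $f$. Its score and its Fisher information
matrix are
$$
\rho_U=-\nabla\ln f,\qquad J_U=\EE\left[\rho_U(U)\rho_U(U)^T\right].
$$
Note that $\nabla\rho_U$ is a Hessian, and hence symmetric. The following
standard lemma justifies all our integrations by parts. We prove it at the end of
the section.

\begin{lemma}\label{lem:ibp}
Say that a $C^1$ map $\varphi:\RR^d\to\RR^d$ is \emph{tame} if, for some $C$ and
all $x$, $\norm{\varphi(x)}\le C(1+\norm x)$ and
$\norm{\nabla\varphi(x)}\le C(1+\norm x^2)$. If $U$ is smoothed, then $\rho_U$ is
tame, and every tame $\varphi$ satisfies
\begin{equation}\label{eq:ibp}
\EE\left[\varphi(U)\rho_U(U)^T\right]=\EE\left[\nabla\varphi(U)\right].
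\end{equation}
\end{lemma}

Taking $\varphi$ to be a constant, the identity, or $\rho_U$ gives
\begin{equation}\label{eq:moments}
\EE[\rho_U(U)]=0,\qquad \EE\left[U\rho_U(U)^T\right]=\Id,\qquad
\EE[\nabla\rho_U(U)]=J_U .
\end{equation}
The middle identity shows that $J_U$ is invertible and that
$U-J_U^{-1}\rho_U(U)$ has covariance $\Cov(U)-J_U^{-1}$. This gives the
Cram\'er--Rao bound
\begin{equation}\label{eq:CR}
J_U^{-1}\preceq\Cov(U)\preceq\Cp(U)\Id .
\end{equation}
It also shows that the relative Fisher information is
\begin{equation}\label{eq:fisher}
\I(U\|G):=\EE\norm{\rho_U(U)-U}^2=\Tr(J_U)-2d+\EE\norm{U}^2 .
\end{equation}

\medskip\noindent
\textbf{Blachman's proof of the Shannon--Stam inequality} \cite{Blachman}.
Let $X$ and $Y$ be independent, centered and smoothed. Then $Z=aX+bY$ is smoothed
as well. Define
$$
R=a\rho_X(X)+b\rho_Y(Y)-\rho_Z(Z),\qquad
\Delta(X,Y)=\frac{\EE\norm{R}^2}{\lambda(1-\lambda)} .
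$$
Applying \eqref{eq:ibp} in $X$, with $Y$ fixed, gives
$\EE[\rho_Z(Z)\rho_X(X)^T]=a\,\EE[\nabla\rho_Z(Z)]=aJ_Z$. In the same way,
$\EE[\rho_Z(Z)\rho_Y(Y)^T]=bJ_Z$. Since $\rho_X(X)$ and $\rho_Y(Y)$ are
independent and centered, and $a^2+b^2=1$,
\begin{equation}\label{eq:correlations}
\begin{gathered}
\EE\left[R\rho_X(X)^T\right]=a(J_X-J_Z),\qquad
\EE\left[R\rho_Y(Y)^T\right]=b(J_Y-J_Z),\\
\EE\left[R\rho_Z(Z)^T\right]=0 .
\end{gathered}
\end{equation}
Taking traces, and then using \eqref{eq:fisher},
\begin{equation}\label{eq:residual}
\EE\norm{R}^2=\Tr\left(a^2J_X+b^2J_Y-J_Z\right)
=\lambda\I(X\|G)+(1-\lambda)\I(Y\|G)-\I(Z\|G).
\end{equation}

To pass to entropy we use de Bruijn's identity (see \cite{Barron,CS} and
\cite[Chapter 5]{BGL}). It states that if $U$ has a finite second moment and
finite entropy, and $G$ is independent of $U$, then
\begin{equation}\label{eq:debruijn}
\D(U\|G)=\int_0^\infty\I(U_t\|G)\,dt,\qquad\text{where }
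U_t=e^{-t}U+\sqrt{1-e^{-2t}}\,G .
\end{equation}
Now let $X,Y$ be any independent centered vectors with finite second moments and
finite entropies. Their combination $aX+bY$ has finite entropy too, since
$\mathrm{h}(aX+bY)\ge\mathrm{h}(aX)$. Form $X_t$ and $Y_t$ using independent
Gaussians. For $t>0$ they are smoothed, and $aX_t+bY_t$ has the law of
$(aX+bY)_t$. Hence \eqref{eq:residual} and \eqref{eq:debruijn} give
\begin{equation}\label{eq:deficit}
\deficit(X,Y)=\lambda(1-\lambda)\int_0^\infty\Delta(X_t,Y_t)\,dt .
\end{equation}
In particular, the deficit is non-negative.

\medskip\noindent
\textbf{A lower bound for the residual.} With $X$ fixed, we project $R$ onto the
constants and the coordinates of the score of $Y$. This gives our main tool.

\begin{lemma}\label{lem:main}
Let $X$ and $Y$ be independent, centered and smoothed, with
$\Cp(X),\Cp(Y)\le P$. Then
$$
P\,\Delta(X,Y)\ge\Tr\left(J_Y^{-1}J_X\right)+\Tr\left(J_Y\Cov(X)\right)-2d .
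$$
\end{lemma}

\begin{proof}
Let $g(x)=\EE[\rho_Z(ax+bY)]$. Since $\rho_Z$ is tame, $g$ is tame by dominated
convergence, and its Jacobian $\nabla g(x)=a\,\EE[\nabla\rho_Z(ax+bY)]$ is
symmetric. Define
$$
u(x)=a\rho_X(x)-g(x),\qquad w(x)=g(x)-aJ_Yx .
$$
By \eqref{eq:moments}, and by \eqref{eq:ibp} applied in $Y$,
$$
\EE[R\,|\,X]=u(X),\qquad
\EE\left[R\rho_Y(Y)^T\,\middle|\,X\right]
=bJ_Y-\frac ba\nabla g(X)=-\frac ba\nabla w(X).
$$
Put $S=J_Y^{-1/2}$. The constant $1$ and the $d$ coordinates of $S\rho_Y(Y)$ are
orthonormal. Apply Bessel's inequality to each coordinate of $R$, conditionally
on $X$. Summing and taking expectations, we get
\begin{equation}\label{eq:bessel}
\EE\norm{R}^2\ge\EE\norm{u(X)}^2+\frac{b^2}{a^2}\,\EE\norm{\nabla w(X)\,S}^2 .
\end{equation}
Both $\nabla w$ and $S$ are symmetric, so transposing shows that
$$
\norm{\nabla w\,S}=\norm{S\,\nabla w}=\norm{\nabla(Sw)} .
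$$
Moreover, $\EE[w(X)]=\EE[\rho_Z(Z)]-aJ_Y\EE[X]=0$. The Poincar\'e inequality for
$X$, applied to each coordinate of $Sw$, therefore gives
$\EE\norm{Sw(X)}^2\le P\,\EE\norm{\nabla w(X)\,S}^2$. By \eqref{eq:CR} we have
$S^2\preceq P\Id$, so also $\norm{Su}^2\le P\norm{u}^2$. Inserting both bounds in
\eqref{eq:bessel},
$$
P\,\EE\norm{R}^2\ge\EE\norm{Su(X)}^2+\frac{b^2}{a^2}\,\EE\norm{Sw(X)}^2
\ge b^2\,\EE\norm{S(u+w)(X)}^2 .
$$
The last step is the inequality
$\norm{p+q}^2\le\norm p^2/b^2+\norm q^2/a^2$, which holds because $a^2+b^2=1$.
The function $g$ cancels in the sum $u+w=a(\rho_X-J_Yx)$. Dividing by $a^2b^2$
and expanding the square with \eqref{eq:moments}, we conclude that
\[
P\,\Delta(X,Y)\ge\EE\norm{S\left(\rho_X(X)-J_YX\right)}^2
=\Tr\left(J_Y^{-1}J_X\right)-2d+\Tr\left(J_Y\Cov(X)\right).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ibp}]
The density $f(x)$ is a constant multiple of
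$\EE\big[e^{-\norm{x-V}^2/2s^2}\big]$. Write $\EE_x$ and $\Cov_x$ for the mean
and covariance when the law of $V$ is reweighted by $e^{-\norm{x-V}^2/2s^2}$ and
normalized. Differentiating gives
$$
\rho_U(x)=s^{-2}\,\EE_x[x-V],\qquad
\nabla\rho_U(x)=s^{-2}\Id-s^{-4}\,\Cov_x(x-V).
$$
The weight is a decreasing function of $\norm{x-V}^2$, so it is negatively
correlated with $\norm{x-V}^2$. That is, $\EE_x\norm{x-V}^2\le\EE\norm{x-V}^2$,
and it follows that $\rho_U$ is tame. If $\varphi$ is tame, then $\varphi f$ and
$\nabla(\varphi f)=(\nabla\varphi-\varphi\rho_U^T)f$ are bounded by a multiple of
the integrable function $(1+\norm x^2)f$. Hence $\int\nabla(\varphi f)\,dx=0$,
which is \eqref{eq:ibp}.
\end{proof}

\section{Stability for vectors with a spectral gap}\label{sec:stability}

We first prove the analogue of Theorem \ref{thm:main} for the Fisher information.
As in \cite{Bizeul}, we add a one-sided estimate to its mirror image. This
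settles the isotropic case, and unequal covariances require one more application
of the Cauchy--Schwarz inequality.

\begin{lemma}\label{lem:fisher}
Let $X$ and $Y$ be as in Lemma \ref{lem:main}, and assume
\eqref{eq:normalization}. Then
$$
\I(X\|G)+\I(Y\|G)\le(4P+1)\,\Delta(X,Y).
$$
If $X$ and $Y$ are isotropic, then $4P+1$ may be replaced by $2P$.
\end{lemma}

\begin{proof}
Write $\Delta=\Delta(X,Y)$, $\Cov(X)=\Id+H$ and $\Cov(Y)=\Id-H$. By
\eqref{eq:fisher}, the quantity to be bounded is
$$
F:=\I(X\|G)+\I(Y\|G)=\Tr(J_X+J_Y)-2d .
$$
Exchanging $(X,\lambda)$ with $(Y,1-\lambda)$ does not change $\Delta$, so Lemma
\ref{lem:main} also holds with $X$ and $Y$ exchanged on its right-hand side. Add
the two inequalities. The eigenvalues of $J_Y^{-1}J_X$ are positive, and those of
$J_X^{-1}J_Y$ are their reciprocals, so
$\Tr(J_Y^{-1}J_X)+\Tr(J_X^{-1}J_Y)\ge2d$. We obtain
\begin{equation}\label{eq:sum}
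2P\Delta\ge\Tr\big(J_Y(\Id+H)\big)+\Tr\big(J_X(\Id-H)\big)-2d
=F-\Tr\big(H(J_X-J_Y)\big).
\end{equation}
In the isotropic case $H=0$, and we are done.

In general, let $W=b\rho_X(X)-a\rho_Y(Y)$. By \eqref{eq:correlations},
$\EE[RW^T]=ab(J_X-J_Y)$, and by independence
$\EE[WW^T]=b^2J_X+a^2J_Y\preceq J_X+J_Y$. The Cauchy--Schwarz inequality gives
$$
\Tr\big(H(J_X-J_Y)\big)=\frac{\EE\langle R,HW\rangle}{ab}
\le\sqrt{\Delta\cdot\Tr\big(H^2(J_X+J_Y)\big)} .
$$
By \eqref{eq:CR}, the matrices $\Id\pm H$ are positive definite and
$$
J_X+J_Y\succeq(\Id+H)^{-1}+(\Id-H)^{-1}=2(\Id-H^2)^{-1}.
$$
Thus $\Tr\big((\Id-H^2)(J_X+J_Y)\big)\ge2d$, which says exactly that
$\Tr\big(H^2(J_X+J_Y)\big)\le F$. Returning to \eqref{eq:sum},
$$
F\le2P\Delta+\sqrt{\Delta F}\le2P\Delta+\frac{\Delta+F}{2}.
$$
Since $F$ is finite, this rearranges to $F\le(4P+1)\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
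We check that Lemma \ref{lem:fisher} applies to $X_t$ and $Y_t$ for every $t>0$.
These vectors are independent, centered and smoothed. They satisfy
\eqref{eq:normalization}, and they are isotropic if $X$ and $Y$ are. The
Poincar\'e constant is subadditive for independent sums \cite{BU}, since
\begin{align*}
\Var(\psi(U+V))&=\EE\big[\Var(\psi(U+V)\,|\,V)\big]
+\Var\big(\EE[\psi(U+V)\,|\,V]\big)\\
&\le\left(\Cp(U)+\Cp(V)\right)\EE\norm{\nabla\psi(U+V)}^2 .
\end{align*}
We have $\Cp(G)=1$, and \eqref{eq:normalization} forces $P\ge1$. Therefore
$$
\Cp(X_t),\ \Cp(Y_t)\le e^{-2t}P+1-e^{-2t}\le P .
$$
By \eqref{eq:deficit}, Lemma \ref{lem:fisher} and \eqref{eq:debruijn},
\begin{align*}
\deficit(X,Y)&\ge\frac{\lambda(1-\lambda)}{4P+1}
\int_0^\infty\big(\I(X_t\|G)+\I(Y_t\|G)\big)\,dt\\
&=\frac{\lambda(1-\lambda)}{4P+1}\left(\D(X\|G)+\D(Y\|G)\right),
\end{align*}
with $2P$ in place of $4P+1$ in the isotropic case.
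\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:EM}]
A log-concave vector with invertible covariance has a bounded density, and hence
finite entropy. Its Poincar\'e constant is finite \cite{Bobkov}. By
\eqref{eq:normalization}, $\sigma_X^2+\sigma_Y^2\le2$, so Theorem \ref{thm:main}
applies with $P=2\Cp$. Since $\Cp(X)\ge\sigma_X^2$, we have $\Cp\ge1$ and
$4P+1\le9\Cp$. This proves the first inequality. The second follows from
$\min(\sigma_X^2,\sigma_Y^2)\le1\le\Cp$.
\end{proof}

\section{Further results}

\subsection{Stability for uniformly log-concave vectors}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
The Brascamp--Lieb inequality \cite{BL} gives $\Cp(X),\Cp(Y)\le1$. Hence
$m:=\frac12(\sigma_X^2+\sigma_Y^2)\le1$. Since $\Sigma\succeq m\Id$, the vectors
$\Sigma^{-1/2}X$ and $\Sigma^{-1/2}Y$ have Poincar\'e constants at most $P=1/m$,
and they satisfy \eqref{eq:normalization}. Apply Theorem \ref{thm:main} to them.
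We have $4P+1\le5/m$, and both the deficit and the relative entropy are invariant
under invertible linear maps.
\end{proof}

\subsection{A universal constant for log-concave vectors}

Recent preprints \cite{BKL,BK} prove the Kannan--Lov\'asz--Simonovits conjecture:
there is a universal constant $C$ such that $\Cp(U)\le C$ for every isotropic
log-concave vector $U$. Nothing above depends on this result. If we use it, then
log-concave vectors $X,Y$ as in Corollary \ref{cor:EM} have Poincar\'e constants
at most $2C$, because their covariance matrices are at most $2\Id$. Theorem
\ref{thm:main} then gives
$$
\deficit(X,Y)\ge\frac{\lambda(1-\lambda)}{8C+1}\left(\D(X\|G)+\D(Y\|G)\right),
$$
with a constant that depends neither on the dimension nor on the covariance
matrices.

\end{document}
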